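\documentclass[12pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathptmx}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}
\title{Computing the width and the trunk of a knot is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gabai width of a knot is the least value of a function on Schultens' width complex, and Zupan showed that this function has local minima which are not global. We prove that it is NP-hard to decide whether a knot in $S^3$, given by a diagram, has width at most a given integer. This remains true when the knot is supplied in a locally minimal position. We also prove that computing the trunk of a knot is NP-hard. The lower bounds come from Casson--Gordon signatures of the double branched cover, which force every position of a highly twisted knot to behave like a position of a link with many linked components.
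\end{abstract}

\maketitle

\section{Introduction}
Thin position was introduced by Gabai \cite{gabai}. One slices a knot by a level sphere between each two consecutive critical points and makes the total number of intersections as small as possible. This minimum is the width of the knot. Minimizing the largest number of intersections instead gives Ozawa's trunk \cite{ozawa}. Both invariants are defined by optimization problems, and this paper concerns the difficulty of solving them. \\

\noindent \textbf{Question 1.} \emph{Can the width of a knot be computed from a diagram, or a thin position found, in polynomial time?} \\

\noindent \textbf{Question 2.} \emph{Can the trunk of a knot be computed in polynomial time?} \\

The natural approach is to apply thinning moves until none is available, that is, to descend in the width complex of Schultens \cite{schultens}. Zupan \cite{zupan} shows that this can fail for every knot, including the unknot. His result leaves room for a better algorithm. The known exact computations cover special classes, such as knots with no essential meridional planar surface \cite{thompson} and the examples Blair and Tomova use to show that width is not additive \cite{blairtomova}.

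Several other problems in low-dimensional topology are NP-hard, including knot genus in an arbitrary 3-manifold \cite{aht} and Heegaard genus \cite{bds}. In $S^3$, the NP-hardness results for invariants in \cite{lackenby}, \cite{mrst}, \cite{kt} and \cite{mss} use links with unboundedly many components, and the authors of \cite{mrst} remark on the scarcity of lower bounds for knots. Thin position has been compared with width parameters of graphs in \cite{mpss} and \cite{lunel}, but we know of no earlier hardness result for width or trunk.

We show that both invariants are NP-hard to compute for knots in $S^3$ (Theorems \ref{trunk} and \ref{width}). Thus the answer to both questions is no, unless $\mathrm{P}=\mathrm{NP}$. The knots used for width have a local minimum of the width complex for each truth assignment of a formula, so being handed a local minimum does not help (Corollary \ref{local}).

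Our argument has a parallel in \cite{zupan}. There a position is assembled from a stack of blocks, and a minimum in a block is prevented from passing a maximum by comparing the block with a link that cannot be pulled apart. We also stack blocks and compare them with a link, but we need the comparison to hold in every position of the knot. For a link this is easy: each component occupies an interval of heights, and linked components have overlapping intervals. For a knot we replace the components by mod 3 cohomology classes of the double branched cover, and linking numbers by the failure of Casson--Gordon signatures \cite{cg} to be additive.

Three other ingredients are borrowed. Inserting a multiple of three half twists preserves Fox 3-colorings \cite{przytycki}. Signatures are nearly additive under cutting and pasting, as in Wall's theorem \cite{wall}. Finally, the ``past'' and ``future'' subspaces of Section 4 are modeled on those used for the trellis complexity of a code; see \cite{kashyap}.

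\section{Definitions}
Identify the complement of two points in $S^3$ with $S^2\times\R$, and let $h$ be the second coordinate. Our constructions take place in $\R^2\times\R\subset S^2\times\R$. A \emph{position} of a knot $K$ is a curve $k$ isotopic to $K$ such that $h|_k$ is Morse with distinct critical values $c_0<\dots<c_q$. Choose $r_i\in(c_{i-1},c_i)$ and set
\[ w(k)=\sum_{i=1}^q|k\cap h^{-1}(r_i)|,\qquad \tr(k)=\max_i|k\cap h^{-1}(r_i)|. \]
The \emph{width} $w(K)$ and the \emph{trunk} $\tr(K)$ are the least values of these quantities over all positions.

A regular level is \emph{thick} if the nearest critical point below it is a minimum and the nearest one above it is a maximum, and \emph{thin} if the reverse holds. The descending edges of the width complex are given by two moves \cite{schultens, zupan}. A Type I move cancels a minimum against a maximum, and a Type II move slides a minimum above a maximum. Each takes place at a thick level and is supported between the adjacent thin levels. A position admitting neither move is a \emph{local minimum}.

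We will compare positions of knots with orderings of graphs. Let $G$ be a finite connected graph without loops. A \emph{cell} is a vertex or an edge. A \emph{weighting} $\omega$ assigns a nonnegative integer to each cell. We write $\nu$ for the number of cells and $W$ for the total weight, and we assume $W>0$.

An \emph{ordering} is a bijection $\pi$ from the vertices to an initial segment of the positive integers. The \emph{span} of a vertex $v$ is $\{\pi(v)\}$, and the span of an edge $uv$ is the closed interval with endpoints $\pi(u)$ and $\pi(v)$. An edge \emph{passes over} $v$ if $\pi(v)$ is interior to its span.

\begin{defn}
The \emph{load} at $v$ is the total weight of the cells whose spans contain $\pi(v)$. Let $\tau(\pi)$ be the largest load, and let
\[ \mu(\pi)=\sum\omega(c)\,\omega(c'), \]
the sum being over all ordered pairs $(c,c')$ of cells, equal or not, whose spans meet. Let $\tau(G)$ and $\mu(G)$ be the minima over all orderings.
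\end{defn}

The quantity $\mu$ is related to width by the following count.

\begin{lemma}\label{count}
Suppose $n$ intervals have $2n$ distinct endpoints. For each of the $2n-1$ gaps between consecutive endpoints, count the intervals containing it. The sum of these counts is the number of ordered pairs of intervals, equal or not, that meet.
\end{lemma}
\begin{proof}
The number of gaps in an interval is one more than the number of endpoints interior to it. Two distinct intervals that meet account for exactly two such interior endpoints, whether or not they are nested.
\end{proof}

A \emph{drawing} of $G$ is a piecewise linear map to $\R^2$ in general position, injective on each edge, with a choice of overstrand at each crossing. Fix small disjoint disks $\Delta_v$, each meeting the drawing in a star centered at $v$.

\begin{defn}
A \emph{lift} of a drawing is a piecewise linear function $f:G\to\R$ which is constant on each of these stars and is larger on the overstrand than on the understrand at each crossing. An ordering $\pi$ is \emph{attainable} if some lift agrees with $\pi$ on the vertices and is weakly monotone on every edge.
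\end{defn}

If the drawing has no crossings, then every ordering is attainable.

\section{The knot of a weighted graph}
Fix a weighted graph $G$ with a drawing, and put
\[ N=5\nu W,\qquad b=NW+\nu. \]
We first draw $b$ arcs in the plane. For each edge $e=uv$, take $N\omega(e)+1$ parallel copies of $e$, each with one endpoint inside $\Delta_u$ and the other inside $\Delta_v$. For each vertex $v$, take $N\omega(v)+1$ short arcs, each with one endpoint inside $\Delta_v$ and the other just outside. The arcs are disjoint except near the crossings of the drawing.

A lift $f$ induces a function on each arc, equal to $f(v)$ in $\Delta_v$ and on the short arcs at $v$. Over each arc consider the vertical strip
\[ \{(z,t): z\text{ lies on the arc},\ |t-f(z)|\le\eps\}. \]
For small $\eps$ these strips are disjoint disks, so their boundaries form an unlink $U$. We call the $b$ components of $U$ \emph{circles}. Each belongs to a cell of $G$. We declare one circle of each cell to be \emph{spare} and the remaining $NW$ circles to be \emph{ordinary}.

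The \emph{box} at $v$ is $\Delta_v\times[f(v)-\eps/2,f(v)+\eps/2]$. It meets each circle belonging to $v$ or to an edge at $v$ in one vertical segment, and it meets no other circle. Join every two of these segments by a horizontal arc in the box whose interior misses all the strips, using a different height for each pair. We call these arcs \emph{struts}. Two circles share at most two boxes, so there are at most $b^2$ struts.

Since $G$ is connected, so is the graph whose vertices are the circles and whose edges are the struts. Choose a spanning tree of this graph. A small ball $B_s$ around a strut $s$ meets $U$ in two vertical segments. Replace them by a 2-strand braid with $t_s$ right-handed half twists, where
\[ t_s=\begin{cases}36b^2+3&\text{if $s$ is in the spanning tree,}\\ 36b^2&\text{otherwise.}\end{cases} \]
Each odd twist merges two distinct components and the even twists merge none, so the result is a knot. We call it $K_G$.

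Any two lifts are joined by a straight line of lifts. Hence, with the other choices fixed, the knot type of $K_G$ does not depend on $f$ or $\eps$. The construction produces a polygon, and so a diagram, in time polynomial in $W$ and the size of the drawing.

\begin{lemma}\label{upper}
For each attainable ordering $\pi$, the knot $K_G$ has a position $k_\pi$ with $b$ maxima such that
\[ \tr(k_\pi)\le 2N\tau(\pi)+2\nu,\qquad w(k_\pi)\le 2N^2\mu(\pi)+4\nu NW+2\nu^2. \]
\end{lemma}
\begin{proof}
Use a lift attaining $\pi$. After a small perturbation outside the boxes, a circle whose cell has span $[i,j]$ has one minimum, near height $i-\eps$, and one maximum, near height $j+\eps$. It meets each level in between twice. Inserting the braids changes neither the critical points nor the number of points on any level. This gives the bound on trunk.

The height intervals of two circles meet exactly when the spans of their cells do. By Lemma \ref{count},
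\[ w(k_\pi)=2\sum\bigl(N\omega(c)+1\bigr)\bigl(N\omega(c')+1\bigr), \]
summed over the same pairs as in $\mu(\pi)$. Expanding gives the bound on width.
\end{proof}

Let $Y$ and $Y_0$ be the double covers of $S^3$ branched over $K_G$ and $U$. The ball $B_s$ lifts to solid tori $T_s\subset Y$ and $T_s^0\subset Y_0$. Removing all these solid tori from either manifold leaves the same manifold $Z$.

\begin{lemma}\label{color}
The space $H^1(Y;\F_3)$ can be identified with $H^1(Y_0;\F_3)$, compatibly with restriction to $Z$, and with the space of functions from the set of circles to $\F_3$ modulo constants. A class is nonzero on $T_s$ if and only if it takes different values on the two circles joined by $s$.
\end{lemma}
\begin{proof}
The strips lift to $b$ disjoint spheres, which cut $Y_0$ into two copies of a 3-sphere with $b$ holes. Coorient the spheres from the first copy to the second. Then $Y_0\cong\#^{b-1}(S^1\times S^2)$, and the duals of the spheres generate $H^1(Y_0;\F_3)$, with the single relation that their sum is zero. A strut $s$ from $C$ to $C'$ lifts to the core of $T_s^0$. This core crosses the spheres of $C$ and $C'$ once each, in opposite directions, and misses the others. So a class $x$ takes the value $\pm(x(C)-x(C'))$ on it.

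Let $\alpha_s$ be a meridian of $T^0_s$. Let $\beta_s$ be a lift of a horizontal curve in $\partial B_s$ surrounding both strands; it is a longitude of $T_s^0$. A half twist lifts to a Dehn twist, so the meridian of $T_s$ is $\alpha_s\pm t_s\beta_s$. As $3$ divides $t_s$, both cohomology groups restrict isomorphically onto the subspace of $H^1(Z;\F_3)$ annihilating every $\alpha_s$. Such a class is nonzero on $T_s$ exactly when it is nonzero on $\beta_s$.
\end{proof}

In particular $H^1(Y;\F_3)$ has dimension $b-1$. We write $\supp x$ for the set of struts joining circles on which $x$ takes different values.

\section{Arbitrary positions of $K_G$}
Let $M$ be a closed oriented 3-manifold. Regard $x\in H^1(M;\F_3)$ as a character with values in the cube roots of unity, and let $\sigma(M,x)$ be its Casson--Gordon invariant. We need the following facts; see \cite{aps} and \cite{cg} for the first two, and \cite[Lemma 3.1]{cg} for the third.
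\begin{enumerate}
\item[(S1)] The invariant $\sigma$ is additive under disjoint union, changes sign with the orientation, and vanishes when $x=0$.
\item[(S2)] If $X$ is a compact oriented 4-manifold and $x\in H^1(X;\F_3)$, then $\sigma(\partial X,x)=\sign X-\sign_xX$. Here $\sign_x$ is the signature with complex coefficients twisted by $x$.
\item[(S3)] If $M$ is $t$-surgery on the unknot, where $t$ is a positive multiple of $3$, and $x\ne0$, then $\sigma(M,x)=1-4t/9$.
\end{enumerate}

\begin{lemma}\label{paste}
Suppose a connected surface $\Sigma$ of genus $g$ splits $M$ into $M_1$ and $M_2$. Let $H$ be a handlebody with boundary $\Sigma$, and suppose that $x|_\Sigma$ extends over $H$. Orient $M_i\cup H$ by $M_i$. Then
\[ |\sigma(M,x)-\sigma(M_1\cup H,x)-\sigma(M_2\cup H,x)|\le 2g. \]
\end{lemma}
\begin{proof}
Form $X$ from $M\times[0,1]$ and $H\times[-1,1]$ by gluing $\partial H\times[-1,1]$ to a bicollar of $\Sigma$ in $M\times\{1\}$. The boundary of $X$ consists of $-M$, $M_1\cup H$ and $M_2\cup H$, and $x$ extends over $X$.

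The manifold $X$ is obtained from $M\times[0,1]$ by attaching $g$ 2-handles and a 3-handle. So $H_2(X,M)$ has dimension at most $g$, with either twisted or untwisted coefficients. The image of $H_2(M)$ lies in the radical of the intersection form. Hence both signatures have absolute value at most $g$, and (S2) applies.
\end{proof}

\begin{lemma}\label{signature}
There is a sign $\delta=\pm1$ such that every $x\in H^1(Y;\F_3)$ satisfies
\[ \bigl|\sigma(Y,x)-16\delta b^2|\supp x|\bigr|\le 3b^2. \]
\end{lemma}
\begin{proof}
Replace the solid tori $T_s$ by the $T_s^0$ one at a time, applying Lemma \ref{paste} with $H=T^0_s$. At the end we reach $Y_0$. It bounds a 4-dimensional 1-handlebody over which $x$ extends, so $\sigma(Y_0,x)=0$. Writing $L_s=T_s\cup T_s^0$, we obtain
\[ \Bigl|\sigma(Y,x)-\sum_s\sigma(L_s,x)\Bigr|\le 2b^2. \]
The manifold $L_s$ is the double branched cover of the $(2,t_s)$-torus link. All these links have the same handedness, so $L_s$ is $t_s$-surgery on the unknot, up to a choice of orientation independent of $s$. By Lemma \ref{color}, the class $x$ is nonzero on $L_s$ exactly when $s\in\supp x$. Finally, $4t_s/9-1$ is within $1$ of $16b^2$, so the lemma follows from (S1) and (S3).
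\end{proof}

Now let $k$ be any position of $K_G$, with regular values $r_1,\dots,r_q$, and identify its double branched cover with $Y$. If $h^{-1}(r_i)$ meets $k$ in $2g_i+2$ points, it lifts to a connected surface $\Sigma_i$ of genus $g_i$. This surface splits $Y$ into a lower part $Y_i^-$ and an upper part $Y_i^+$. Define the \emph{past} and \emph{future} subspaces of $H^1(Y;\F_3)$ by
\[ P_i=\{x: x|_{Y_i^+}=0\},\qquad F_i=\{x:x|_{Y_i^-}=0\}. \]
Part (3) of the next lemma replaces the fact that a sphere cannot separate two linked circles.

\begin{lemma}\label{levels}
These subspaces have the following properties.
\begin{enumerate}
\item $\dim P_i+\dim F_i\ge b-1-g_i$.
\item $P_1=F_q=0$ and $F_1=P_q=H^1(Y;\F_3)$. If the critical point between $r_i$ and $r_{i+1}$ is a minimum, then $P_{i+1}=P_i$, and $F_{i+1}\subset F_i$ has codimension at most one. If it is a maximum, then $F_{i+1}=F_i$, and $P_i\subset P_{i+1}$ has codimension at most one.
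\item If $g_i\le b^2$, $x\in P_i$ and $y\in F_i$, then $\supp x\cap\supp y=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
All coefficients are in $\F_3$. By the Mayer--Vietoris sequence, the kernel of $H^1(Y)\to H^1(\Sigma_i)$ is $P_i\oplus F_i$. The image lies in the image of $H^1(Y_i^-)$, which has dimension $g_i$ by duality. This proves (1).

For (2), note that $Y_1^-$ and $Y_q^+$ are balls. The spaces $P_i$ and $F_i$ are the annihilators of the images of $H_1(Y_i^+)$ and $H_1(Y_i^-)$ in $H_1(Y)$. At a minimum, $Y_{i+1}^-$ is obtained from $Y_i^-$ by attaching a 1-handle, which enlarges the image by at most one dimension. Dually, $Y_i^+$ is obtained from $Y_{i+1}^+$ by attaching a 2-handle, which does not change the image. The case of a maximum is symmetric.

For (3), choose any handlebody $H$ bounded by $\Sigma_i$, and apply Lemma \ref{paste} to $x$, $y$ and $x+y$, all of which vanish on $\Sigma_i$. The class $y$ induces zero on $Y_i^-\cup H$, and $x$ induces zero on $Y_i^+\cup H$. Therefore
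\[ |\sigma(Y,x)+\sigma(Y,y)-\sigma(Y,x+y)|\le 6g_i\le 6b^2. \]
If the supports meet, then $|\supp x|+|\supp y|-|\supp(x+y)|\ge1$. By Lemma \ref{signature} the left side is then at least $16b^2-9b^2=7b^2$, a contradiction.
\end{proof}

We can now extract an ordering of $G$ from any position of $K_G$.

\begin{thm}\label{lower}
For every weighted graph $G$ and every drawing,
\[ \tr(K_G)\ge 2N\tau(G)-2\nu,\qquad w(K_G)\ge 2N^2\mu(G)-4\nu NW. \]
\end{thm}
\begin{proof}
Let $k$ be a position. Both right sides are at most $2b^2$, so we may assume $g_i\le b^2$ for every $i$.

The functions vanishing on all spare circles form a subspace of $H^1(Y;\F_3)$ of dimension $NW$ and codimension $\nu-1$. Let $P_i'$ and $F_i'$ be its intersections with $P_i$ and $F_i$. By Lemma \ref{levels}(1),
\begin{equation}\label{dim}
\dim P_i'+\dim F_i'\ge b-1-g_i-2(\nu-1)\ge NW-g_i-\nu.
\end{equation}

The set of ordinary circles on which some element of $P_i'$ is nonzero has at least $\dim P_i'$ elements, and it increases with $i$. We can therefore choose subsets $\mathcal P_1\subset\dots\subset\mathcal P_q$ of these sets with $|\mathcal P_i|=\dim P_i'$. Working downward from $i=q$, we likewise choose $\mathcal F_1\supset\dots\supset\mathcal F_q$ with $|\mathcal F_i|=\dim F_i'$, so that on each circle of $\mathcal F_i$ some element of $F_i'$ is nonzero. \\

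\textbf{Claim}: If two ordinary circles $C$ and $C'$, possibly equal, pass through a common box, then there is no $i$ with $C\in\mathcal P_i$ and $C'\in\mathcal F_i$.

Otherwise take $x\in P_i'$ and $y\in F_i'$ with $x(C)\ne0$ and $y(C')\ne0$. Let $O$ be a spare circle through the same box. The strut from $O$ to $C$ is in $\supp x$, so Lemma \ref{levels}(3) gives $y(C)=0$. Similarly $x(C')=0$. Then $C\ne C'$, and the strut from $C$ to $C'$ lies in both supports. This contradiction proves the claim. \\

Every ordinary circle $C$ lies in $\mathcal F_1$ and in $\mathcal P_q$. It leaves the sets $\mathcal F_i$ at one critical value and enters the sets $\mathcal P_i$ at another. By Lemma \ref{levels}(2), at most one such event occurs at each critical value. By the claim, $C$ leaves before it enters. Let $I_C$ be the open interval between the two events.

The number $n_i$ of these intervals containing $r_i$ is $NW-|\mathcal P_i|-|\mathcal F_i|$. So \eqref{dim} gives
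\begin{equation}\label{active}
|k\cap h^{-1}(r_i)|=2g_i+2\ge 2n_i-2\nu.
\end{equation}

By the claim again, among the ordinary circles through the box at $v$, every left endpoint precedes every right endpoint. Hence we may choose distinct regular values $z_v$ such that $z_v\in I_C$ for every ordinary circle $C$ through the box at $v$. Let $\pi$ order the vertices by $z_v$. If $C$ belongs to the edge $uv$, then $I_C$ contains every height between $z_u$ and $z_v$. It follows that some $n_i$ is at least $N\tau(\pi)$, and that at least $N^2\mu(\pi)$ ordered pairs of the intervals $I_C$ meet.

The first fact and \eqref{active} give the bound on trunk. For width, sum \eqref{active} over one level $r_i$ in each of the $2NW-1$ gaps between consecutive endpoints of the intervals, and apply Lemma \ref{count}.
\end{proof}

\begin{cor}\label{gap}
Let $z$ be an integer.
\begin{enumerate}
\item If an attainable ordering realizes $\tau(G)$, then $\tau(G)\le z$ if and only if $\tr(K_G)\le 2Nz+2\nu$.
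\item If an attainable ordering has $\mu(\pi)\le z$, then $w(K_G)\le 2N^2z+4\nu NW+2\nu^2$. If $\mu(G)>z$, this inequality fails.
\end{enumerate}
\end{cor}
\begin{proof}
Since $N=5\nu W$, we have $2N>4\nu$ and $2N^2>8\nu N W+2\nu^2$. Now apply Lemma \ref{upper} and Theorem \ref{lower}.
\end{proof}

\section{Computing trunk}
The \emph{cutwidth} $\cw(J)$ of a graph $J$ is the minimum, over all orderings, of the largest number of edges crossing a gap between consecutive vertices. Monien and Sudborough \cite{ms} prove that deciding whether $\cw(J)\le d$ is NP-complete for planar graphs $J$.

\begin{thm}\label{trunk}
Given a knot diagram and an integer, it is NP-hard to decide whether the trunk of the knot is at most that integer.
\end{thm}
\begin{proof}
Let $J$ be planar, and let $\Lambda$ be one more than its number of edges. Give its vertices weight $0$ and its edges weight $1$. Add edges of weight $0$, if necessary, to make it connected while keeping it planar. To each vertex $v$ attach two leaves of weight $2\Lambda$ by edges of weight $\Lambda$. Call the resulting planar graph $G$. The load at a new leaf is $3\Lambda$ plus the weight of the edges passing over it. We show that $\tau(G)=3\Lambda+\cw(J)$.

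Take an optimal ordering of $J$, and insert the two leaves of each vertex immediately before and after it. The leaves have load at most $3\Lambda+\cw(J)$, and the other vertices have load less than $3\Lambda$.

Conversely, suppose $\tau(\pi)<4\Lambda$. Then no edge of weight $\Lambda$ passes over a new leaf. So the two leaves of each vertex $v$ lie on opposite sides of it; let $v^+$ be the later one. No vertex $u$ of $J$ lies between $v$ and $v^+$, for then $vv^+$ would pass over $u^+$ or $uu^+$ would pass over $v^+$. Thus the edges of $J$ passing over $v^+$ are those crossing the gap after $v$ in the induced ordering of $J$. It follows that $\tau(\pi)\ge3\Lambda+\cw(J)$.

Draw $G$ without crossings, so that every ordering is attainable. Corollary \ref{gap}(1), with $z=3\Lambda+d$, completes the reduction.
\end{proof}

\section{Computing width}
For width we use a graph with crossings, designed so that all good orderings are attainable. The ordering problem that arises is to minimize total weighted completion time under precedence constraints. This is NP-hard in general \cite{lawler} and for interval orders \cite{amms}. We need instances with small weights and a suitable drawing, so we give a reduction of our own.

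We start from the following problem. We are given variables $\xi_1,\dots,\xi_n$, clauses $\gamma_1,\dots,\gamma_m$, and an integer $0\le d\le m$. Each clause is the disjunction of literals of two different variables. We ask whether some assignment violates at most $d$ clauses. This problem is NP-hard, because unweighted maximum cut is NP-hard \cite{gjs} and reduces to it: replace each edge $ij$ by the clauses $\xi_i\vee\xi_j$ and $\bar\xi_i\vee\bar\xi_j$.

Call $i$ the \emph{index} of the literals $\xi_i$ and $\bar\xi_i$. We always write a clause as $\gamma=\ell\vee\ell'$, where $\ell$ has index $i$, $\ell'$ has index $j$, and $i<j$. The vertices of $G$ are $o_0,\dots,o_n$, the literals, and the clauses. We call the literals and clauses \emph{inner} vertices. The edges, which we direct, are
\[ o_{i-1}\to\xi_i\to o_i,\qquad o_{i-1}\to\bar\xi_i\to o_i,\qquad \ell\to\gamma\to\overline{\ell'}. \]
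The edges $\gamma\to\overline{\ell'}$ are called \emph{long}; see Figure \ref{graph}. There is no directed cycle, and every edge lies on a directed path from $o_0$ to $o_n$. An ordering is \emph{forward} if the tail of every edge precedes its head.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.6,yscale=0.7,
 over/.style={preaction={draw,white,line width=4pt,shorten <=5pt,shorten >=5pt},thick}]
\foreach \i in {0,2,4}{\draw (\i,0)--(\i+1,1)--(\i+2,0)--(\i+1,-1)--cycle;}
\draw (1,1)--(1.333,2); \draw (1,-1)--(1.667,-2);
\draw[over] (1.333,2)--(1.333,-3)--(4.667,-3)--(5,-1);
\draw[over] (1.667,-2)--(1.667,4)--(2.333,4)--(3,1);
\foreach \p in {(0,0),(2,0),(4,0),(6,0),(1,1),(3,1),(5,1),(1,-1),(3,-1),(5,-1),(1.333,2),(1.667,-2)}
 {\node[circle,fill,inner sep=1.3pt] at \p {};}
\node[left] at (0,0) {$o_0$}; \node[right] at (6,0) {$o_3$};
\node[above left] at (1,1) {$\xi_1$}; \node[below left] at (1,-1) {$\bar\xi_1$};
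\node[above right] at (3,1) {$\xi_2$}; \node[below] at (3,-1) {$\bar\xi_2$};
\node[above] at (5,1) {$\xi_3$}; \node[below right] at (5,-1) {$\bar\xi_3$};
\node[above] at (1.333,2) {$\gamma_1$}; \node[right] at (1.667,-2) {$\gamma_2$};
\end{tikzpicture}
\caption{The drawing of $G$ for $\gamma_1=\xi_1\vee\xi_3$ and $\gamma_2=\bar\xi_1\vee\bar\xi_2$}
\label{graph}
\end{figure}

\begin{lemma}\label{draw}
One can construct in polynomial time a drawing of $G$ for which every forward ordering is attainable.
\end{lemma}
\begin{proof}
Put $o_i$ at $(2i,0)$, $\xi_i$ at $(2i-1,1)$ and $\bar\xi_i$ at $(2i-1,-1)$. For $\gamma_t=\ell\vee\ell'$, let $\theta=t/(m+1)$, and let $y,y'\in\{\pm1\}$ be the ordinates of $\ell$ and $\overline{\ell'}$. Put $\gamma_t$ at $(2i-1+\theta,2y)$. Its long edge runs vertically to ordinate $(t+2)y'$, then horizontally to abscissa $2j-1-\theta$, and then straight to $\overline{\ell'}$. All other edges are straight.

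There are only two kinds of crossing. First, the vertical part of this long edge may cross an edge whose tail is a literal of index $i$. We put the long edge on top. Second, two long edges may cross. This does not happen if their heads are $\xi_j$ and $\bar\xi_j$, since one is routed upward and the other downward. If the heads have different indices, we put the edge whose head has the larger index on top. If the heads are equal, we put the edge with the larger clause number $t$ on top.

Let $\pi$ be forward. On an edge that is not long, keep $f$ equal to its value at the tail until all crossings are passed, and then let it rise to its value at the head. On the long edge of $\gamma_t$, let $f$ rise to $\pi(\overline{\ell'})-1/(t+1)$ before the first crossing, stay there until after the last, and then rise to $\pi(\overline{\ell'})$. In a forward ordering, literals of smaller index precede literals of larger index. So $f$ is larger on the overstrand at every crossing.
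\end{proof}

\begin{thm}\label{width}
Given a knot diagram and an integer, it is NP-hard to decide whether the width of the knot is at most that integer.
\end{thm}
\begin{proof}
We first attach positive integers $p_u$ and $a_u$ to each inner vertex $u$. Let $R=mn+2$. For a clause $\gamma$ with indices $i<j$, set
\[ p_\gamma=\lceil R/(j-i)\rceil,\qquad a_\gamma=(i+j)\,p_\gamma. \]
Let $\Omega=(\sum_\gamma p_\gamma)(\sum_\gamma a_\gamma)$. For a literal $\ell$ of index $i$, set $p_\ell=\Omega$ and $a_\ell=2i\Omega$. Define
\[ \rho(\pi)=\sum_{\pi(v)\le\pi(u)}p_va_u,\qquad \Lambda=1+\Bigl(\sum_vp_v\Bigr)\Bigl(\sum_ua_u\Bigr), \]
where $u$ and $v$ range over the inner vertices. Then $0\le\rho(\pi)<\Lambda$.

Choose a family of directed paths starting at $o_0$, with repetition allowed. It consists of $a_u$ paths ending at $u$ for each inner vertex $u$, together with $\Lambda$ paths through $e$ ending at $o_n$ for each edge $e$. Let $\omega(e)$ be the number of paths in the family that contain $e$.

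Put $p_{o_i}=0$ for $0<i<n$, and
\[ p_{o_0}=p_{o_n}=1+\Bigl(\sum_{v\text{ inner}}p_v\Bigr)\Bigl(\sum_e\omega(e)\Bigr). \]
Finally, let $\kappa(\pi)$ be the sum of $p_v\,\omega(e)$ over all pairs for which $e$ passes over $v$. \\

\textbf{Claim 1}: The minimum of $\kappa$ is attained at a forward ordering. On forward orderings $\kappa=\rho+C_1$ for a constant $C_1$.

In a forward ordering no edge passes over $o_0$ or $o_n$, so $\kappa<p_{o_0}$. Hence no edge passes over $o_0$ or $o_n$ in an ordering $\pi$ minimizing $\kappa$. Deleting either vertex leaves $G$ connected, so both lie at the ends of $\pi$. Reversing $\pi$ if necessary, we may assume that $o_0$ is first and $o_n$ is last.

Consider any ordering with these ends. Let $Q$ be a path of the family, ending at $u$, and let $v$ be an inner vertex. Writing $[\,\cdot\,]$ for the indicator of a condition, the number of edges of $Q$ passing over $v$ is at least
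\begin{equation}\label{pass}
[\pi(v)\le\pi(u)]-[v\in Q],
\end{equation}
with equality if $\pi$ is forward. Multiply by $p_v$ and sum over $Q$ and $v$. The terms $[v\in Q]$, and the terms $[\pi(v)\le\pi(o_n)]$, do not depend on $\pi$. We obtain $\kappa(\pi)\ge\rho(\pi)+C_1$, with equality if $\pi$ is forward.

Suppose $\pi$ reverses an edge $e$. Some endpoint $v$ of $e$ is a literal. Every path from $o_0$ to $o_n$ through $e$ passes over $v$: before reaching $e$ if $v$ is the head, and after leaving $e$ if $v$ is the tail. For these paths \eqref{pass} is zero. Hence $\kappa(\pi)\ge\Lambda+C_1$, which exceeds the value at every forward ordering. \\

\textbf{Claim 2}: There is a constant $C_2$ such that some forward ordering has $\rho<C_2+(d+1)R\Omega$ if and only if some assignment violates at most $d$ clauses.

Let $\pi$ be forward. The literals appear in order of index, and the two literals of one index have the same values of $p$ and $a$. So pairs of literals contribute a constant to $\rho(\pi)$. Pairs of clauses contribute between $0$ and $\Omega$ in total.

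Now fix $\gamma=\ell\vee\ell'$, and suppose that exactly $t$ literals precede $\gamma$. Then $2i-1\le t\le 2j-1$. A literal $v$ contributes $p_va_\gamma$ if it precedes $\gamma$, and $p_\gamma a_v$ otherwise. Up to a constant, the sum of these contributions is
\[ \Omega\,p_\gamma\,\phi(t),\qquad\text{where}\quad \phi(t)=\sum_{l=2i}^{t}\bigl(i+j-2\lceil l/2\rceil\bigr). \]
The function $\phi$ is concave, with
\[ \phi(2i-1)=\phi(2j-1)=0,\qquad \phi(2i)=\phi(2j-2)=j-i. \]
Also $R\le p_\gamma(j-i)<R+n$. Let $C_2$ be the sum of the constants set aside so far.

Given $\pi$, declare a literal true if it precedes its negation. If $\gamma$ is violated, then both literals of index $i$ precede $\gamma$ and both literals of index $j$ follow it. So $2i\le t\le 2j-2$ and $\phi(t)\ge j-i$. If more than $d$ clauses are violated, then $\rho(\pi)\ge C_2+(d+1)R\Omega$.

Conversely, take an assignment violating at most $d$ clauses, and put each true literal before its negation. If $\ell$ is true, insert $\gamma$ between the two literals of index $i$. Otherwise, if $\ell'$ is true, insert it between the two literals of index $j$. If $\gamma$ is violated, insert it just after the literals of index $i$. This gives a forward ordering with
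\[ \rho\le C_2+d(R+n)\Omega+\Omega<C_2+(d+1)R\Omega, \]
which proves the claim. \\

Let $\kappa_0=C_1+C_2+(d+1)R\Omega-1$. If some assignment violates at most $d$ clauses, then a forward ordering has $\kappa\le\kappa_0$. Otherwise every ordering has $\kappa\ge\kappa_0+1$.

It remains to weight the vertices. Put $D=(\sum_e\omega(e))^2$ and $\omega(v)=Dp_v$. In $\mu(\pi)$, pairs of vertices and pairs consisting of a vertex and an incident edge contribute a constant $C_3$. The other pairs of a vertex and an edge contribute $2D\kappa(\pi)$. Pairs of edges contribute between $0$ and $D$. Set
\[ z=C_3+2D\kappa_0+D. \]
In the first case a forward ordering has $\mu\le z$, and it is attainable by Lemma \ref{draw}. In the second case $\mu(G)>z$. All the weights and constants are computable in polynomial time and are bounded in absolute value by a polynomial in $m$ and $n$. Corollary \ref{gap}(2) completes the reduction.
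\end{proof}

\section{Local minima in the width complex of $K_G$}
We finish by returning to the width complex. Each position $k_\pi$ is a stack of blocks, one for each vertex. Lemma \ref{levels} shows that when $\pi$ is forward, none of these blocks can be thinned.

\begin{cor}\label{local}
For the graphs of Section 6, the position $k_\pi$ is a local minimum for every forward ordering $\pi$. Consequently, deciding whether the width of a knot is at most a given integer is NP-hard even when the knot is given as a local minimum of its width complex.
\end{cor}
\begin{proof}
By Lemma \ref{levels}(2), every position of $K_G$ has at least $b$ maxima. So $k_\pi$ admits no Type I move. The same lemma shows that in a position with exactly $b$ maxima, $\dim P_i$ is the number of maxima below $r_i$ and $\dim F_i$ is the number of minima above $r_i$.

Consider a half-integer level meeting $k_\pi$. A function vanishing on all circles that reach above this level is dual in $Y_0$ to spheres lying below it. By Lemma \ref{color}, its class belongs to the past subspace. Comparing dimensions, the past subspace consists exactly of the classes that are constant on the circles reaching above the level. This description also holds for a level below or above the whole knot, where we take the past subspace to be $0$ or $H^1(Y;\F_3)$, respectively.

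The position $k_\pi$ has one thick level for each vertex. Suppose there is a Type II move at the thick level of $v$. We may take it to be supported between the heights $\pi(v)\pm\frac12$. After the move, some level in this slab has a maximum of the slab below it and a minimum of the slab above it. Let $P$ and $F$ be the past and future subspaces of this level.

The space $P$ lies in the past subspace at height $\pi(v)+\frac12$ and properly contains the one at height $\pi(v)-\frac12$. So some $x\in P$ is constant on the circles reaching above $\pi(v)+\frac12$, but not on those reaching above $\pi(v)-\frac12$. The circles in the second family and not in the first all pass through the box at $v$. As $\pi$ is forward, the first family either is empty or contains a circle through this box. Hence $x$ is not constant on the circles through the box. Symmetrically, some $y\in F$ is not constant on them.

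Two nonconstant functions on a set both distinguish some one pair of its elements. Thus some strut in the box lies in $\supp x\cap\supp y$. The level meets the knot in at most $2b$ points, so this contradicts Lemma \ref{levels}(3). Therefore $k_\pi$ is a local minimum. The second statement follows by having the reduction of Theorem \ref{width} output $k_\pi$ for any forward ordering $\pi$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{aht} I Agol, J Hass, W Thurston, The computational complexity of knot genus and spanning area, Trans. Amer. Math. Soc. 358 (2006), 3821--3850.
\bibitem{amms} C Amb\"uhl, M Mastrolilli, N Mutsanas, O Svensson, On the approximability of single-machine scheduling with precedence constraints, Math. Oper. Res. 36 (2011), 653--669.
\bibitem{aps} M Atiyah, V Patodi, I Singer, Spectral asymmetry and Riemannian geometry II, Math. Proc. Cambridge Philos. Soc. 78 (1975), 405--432.
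\bibitem{bds} D Bachman, R Derby-Talbot, E Sedgwick, Computing Heegaard genus is NP-hard, in: A Journey Through Discrete Mathematics, Springer (2017), 59--87.
\bibitem{blairtomova} R Blair, M Tomova, Width is not additive, Geom. Topol. 17 (2013), 93--156.
\bibitem{cg} A Casson, C Gordon, On slice knots in dimension three, Proc. Sympos. Pure Math. 32, Part 2 (1978), 39--53.
\bibitem{gabai} D Gabai, Foliations and the topology of 3-manifolds III, J. Differential Geom. 26 (1987), 479--536.
\bibitem{gjs} M Garey, D Johnson, L Stockmeyer, Some simplified NP-complete graph problems, Theoret. Comput. Sci. 1 (1976), 237--267.
\bibitem{kashyap} N Kashyap, Matroid pathwidth and code trellis complexity, SIAM J. Discrete Math. 22 (2008), 256--272.
\bibitem{kt} D Koenig, A Tsvietkova, NP-hard problems naturally arising in knot theory, arXiv:1809.10334.
\bibitem{lackenby} M Lackenby, Some conditionally hard problems on links and 3-manifolds, arXiv:1602.08427.
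\bibitem{lawler} E Lawler, Sequencing jobs to minimize total weighted completion time subject to precedence constraints, Ann. Discrete Math. 2 (1978), 75--90.
\bibitem{lunel} C Lunel, A de Mesmay, A structural approach to tree decompositions of knots and spatial graphs, Proc. 39th International Symposium on Computational Geometry (2023).
\bibitem{mpss} A de Mesmay, J Purcell, S Schleimer, E Sedgwick, On the tree-width of knot diagrams, J. Comput. Geom. 10 (2019), 164--180.
\bibitem{mrst} A de Mesmay, Y Rieck, E Sedgwick, M Tancer, The unbearable hardness of unknotting, arXiv:1810.03502.
\bibitem{mss} A de Mesmay, M Schaefer, E Sedgwick, Link crossing number is NP-hard, J. Knot Theory Ramifications 29 (2020), 2050043.
\bibitem{ms} B Monien, I H Sudborough, Min cut is NP-complete for edge weighted trees, Theoret. Comput. Sci. 58 (1988), 209--229.
\bibitem{ozawa} M Ozawa, Waist and trunk of knots, Geom. Dedicata 149 (2010), 85--94.
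\bibitem{przytycki} J Przytycki, 3-coloring and other elementary invariants of knots, Banach Center Publ. 42 (1998), 275--295.
\bibitem{schultens} J Schultens, Width complexes for knots and 3-manifolds, Pacific J. Math. 239 (2009), 135--156.
\bibitem{thompson} A Thompson, Thin position and bridge number for knots in the 3-sphere, Topology 36 (1997), 505--507.
\bibitem{wall} C T C Wall, Non-additivity of the signature, Invent. Math. 7 (1969), 269--274.
\bibitem{zupan} A Zupan, Unexpected local minima in the width complexes for knots, Algebr. Geom. Topol. 11 (2011), 1097--1105.
\end{thebibliography}
\end{document}
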